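\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fC}{\mathfrak C_{d,p}}
\newcommand{\OT}{{\rm OT}}
\newcommand{\EOT}{{\rm EOT}}
\newcommand{\ROT}{{\rm ROT}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\reg}{{\rm reg}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=.15em}

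\begin{document}
\title{Sharp Asymptotics for Regularized Optimal Transport\\ without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of validity of the small-regularization expansions for entropic and $L^p$-regularized optimal transport. For the quadratic cost, the entropic expansion and the $L^p$ expansion with $1<p<2$ hold for all marginals with finite second moments. Neither regularity of the Brenier map nor absolute continuity is needed. For $p\ge2$ this statement is false, and we find the optimal tail condition that restores it. The exception is $d=1$, $p\geq3$, where no tail condition suffices and we give a condition on the densities instead. The proof also covers compactly supported marginals and $C^2$ costs with invertible mixed Hessian. There it yields the limiting constant and the selected optimal plan with no assumption on the potentials or the contact set.
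\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Pi(\mu,\nu)$ be the set of couplings of two probability measures $\mu,\nu$ on $\R^d$, let $c$ be a cost function, and set $\OT(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi$. Writing $h=d\pi/d(\mu\otimes\nu)$, the entropic and the $L^p$-regularized problems (EOT and $p$-ROT, $1<p<\infty$) are
\begin{align*}
\EOT_\eps(\mu,\nu)&:=\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\int c\,d\pi+\eps\int h\log h\,d(\mu\otimes\nu)\Big\},\\
\ROT_{\eps,p}(\mu,\nu)&:=\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\int c\,d\pi+\eps\int h^p\,d(\mu\otimes\nu)\Big\},
\end{align*}
where couplings without a density have infinite objective. Both values serve as proxies for $\OT$, so one would like to know their exact bias. For $c(x,y)=\|x-y\|^2$, Cardoso-Perell\'o, Gonz\'alez-Sanz and Nutz \cite{CGN} proved that
\begin{align}
\lim_{\eps\to0^+}\frac{\EOT_\eps(\mu,\nu)-\OT(\mu,\nu)+\frac d2\eps\log(\pi\eps)}{\eps}&=-\frac{\Ent(\mu)+\Ent(\nu)}2,\label{eq:eot}\\
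\lim_{\eps\to0^+}\frac{\ROT_{\eps,p}(\mu,\nu)-\OT(\mu,\nu)}{\eps^{2/(d(p-1)+2)}}&=\fC\,\cK(\mu,\nu,p),\label{eq:rot}
\end{align}
with the constants recalled in Section~\ref{se:main}. They assume that the marginals are absolutely continuous and that the Brenier potential satisfies
\begin{equation}\label{eq:elliptic}
\varphi\in C^2(\R^d),\qquad \kappa^{-1}I\preceq\nabla^2\varphi\preceq\kappa I\quad\text{for some }\kappa\ge1.
\end{equation}
For EOT and $p\le2$ they also require moments of order $2+\beta$. For $p>2$ and a finite limit, they require bounded Lipschitz supports and continuous densities bounded away from zero. Condition \eqref{eq:elliptic} makes the transport map bi-Lipschitz. It already excludes the transport of a Gaussian to the uniform law on a cube.

\paragraph{Contributions.}
The right-hand sides of \eqref{eq:eot} and \eqref{eq:rot} are meaningful for any two marginals with finite second moments. We decide whether the formulas hold in that generality.
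\begin{enumerate}
\item For EOT and for $1<p<2$ they do, even for marginals with singular parts (Theorems~\ref{th:rot} and~\ref{th:eot}).
\item For every $p\ge2$ they do not, even if $\mu=\nu$ is uniform on an open set. Unless $d=1$ and $p\ge3$, formula \eqref{eq:rot} holds under one explicit tail condition, and this condition cannot be weakened (Theorems~\ref{th:rot} and~\ref{th:sharp}). In particular, it then holds for all compactly supported marginals.
\item For compactly supported marginals and any $C^2$ cost with invertible mixed Hessian, both limits exist (with the same exception for $d=1$, $p\geq 3$). They are the minima of explicit functionals over the optimal plans. For absolutely continuous marginals (of finite entropy, for EOT), the minimizer is the limit of the regularized optimizers (Theorem~\ref{th:cost}).
\end{enumerate}
Every case treated in the main theorems of \cite{CGN} is contained in Theorems~\ref{th:rot} and~\ref{th:eot}.

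\paragraph{Relation to previous results.}
For the quadratic cost, the lower bound in \eqref{eq:eot} goes back to the dynamical arguments of \cite{DLR,EMR}. The matching upper bound was known under finite Fisher information (\cite{EMR}, see also \cite{CT,MS}) or under regularity of the potentials \cite{Pal,CGN}. The case $p=2$ of \eqref{eq:rot} and its Barenblatt profile are due to \cite{GGM}. Yang \cite{Yang} recently dispensed with \eqref{eq:elliptic} for compact convex supports and densities bounded above and away from zero, describing the microscopic limits for a class of penalties that includes the powers.

For non-degenerate costs, Carlier, Pegon and Tamanini \cite{CPT} determined $\EOT_\eps$ up to $O(\eps)$, and \cite{CGN} lists the existence of the next coefficient as open. Nenna, Pass, Pegon and Tocquec \cite{NPPT} obtained this coefficient and a selection principle when the duality gap is $C^{2,1}$, the contact set is a $C^{1,1}$ submanifold and the densities are Lipschitz. They leave the case of a general contact set open. Theorem~\ref{th:cost} settles it on $\R^d$ and gives the $L^p$ counterpart.

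Several of our tools are borrowed. The local profiles, and the plan of completing a leading subcoupling by a block coupling, are those of \cite{CGN}. Minty coordinates for general costs come from \cite{MPW}, and Lemma~\ref{le:minty}(iii) is essentially in \cite{CPT}. Upper bounds with unspecified or non-optimal constants and no regularity were obtained by quantization in \cite{EN} and by resampling and cross-differences in \cite{PPT}. Our radii and their greedy selection adapt a facility location algorithm of Mettu and Plaxton \cite{MP}. The role of the tails parallels Zador's theorem \cite[Section~6]{GL}.

\paragraph{Organization of the paper.}
Section~\ref{se:main} contains the statements and an outline of the method. The lower and upper bounds are proved in Sections~\ref{se:lower} and~\ref{se:upper}. Section~\ref{se:omitted} gives the counterexamples and the remaining proofs.

\section{Main results}\label{se:main}
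\subsection{General notation}
We write $|A|=\cL^d(A)$ for Lebesgue measure, $\ball(x,r)$ for open balls, $v_d=|\ball(0,1)|$ and $\|v\|_A^2=\langle v,Av\rangle$. The probability measures on $\R^d$ with finite second moment form $\mathcal P_2$. For $\lambda\in\mathcal P_2$, let
\[
f_\lambda(x):=\liminf_{r\to0}\frac{\lambda(\ball(x,r))}{|\ball(x,r)|}.
\]
For $\lambda$-a.e.\ $x$ this is a limit in $(0,\infty]$. The restriction of $\lambda$ to $\{f_\lambda<\infty\}$ is its absolutely continuous part and has density $f_\lambda$; the restriction to $\{f_\lambda=\infty\}$ is its singular part. We use $1/\infty=0$. Comparison with a Gaussian gives $(\log f_\lambda)^-\in L^1(\lambda)$, so $\Ent(\lambda):=\int\log f_\lambda\,d\lambda\in(-\infty,\infty]$ is well defined. It is infinite unless $\lambda\ll\cL^d$. For $p>1$, set
\[
D:=d(p-1)+2,\qquad \alpha:=\frac{p-1}D,\qquad s:=1-2\alpha,
\]
\[
\mathfrak B_{d,p}:=\frac{(\pi p)^{d/2}\,\Gamma(\frac p{p-1})}{\Gamma(\frac d2+\frac p{p-1})},\qquad \fC:=\frac{p}{1+2\alpha}\,\mathfrak B_{d,p}^{-2\alpha}.
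\]
These are the constants of \cite{CGN}. Note that $s<1$, and that $s\le0$ exactly when $d=1$ and $p\ge3$.

\subsection{Assumptions}
We work in one of two settings.
\begin{itemize}
\item[(Q)] $c(x,y)=\|x-y\|^2$ and $\mu,\nu\in\mathcal P_2$.
\item[(C)] $\mu,\nu$ have compact supports, $c\in C^2(\R^d\times\R^d)$, and $\nabla^2_{xy}c$ is invertible on $\supp\mu\times\supp\nu$.
\end{itemize}
The next two conditions on a measure $\lambda$ are needed only for $p\ge2$. The first is for $s>0$, the second for $s\le0$.
\begin{itemize}
\item[(T)] $\sum_{k\ge0}2^{kd(1-s)}\,\lambda(\|x\|>2^k)^s<\infty$.
\item[(I)] $\lambda\ll\cL^1$, its support is a finite union of compact intervals, $f_\lambda>0$ a.e.\ on the support, and $\int_{\supp\lambda}f_\lambda^s\,dx<\infty$.
\end{itemize}

Fix Kantorovich potentials $a\in L^1(\mu)$, $b\in L^1(\nu)$ \cite[Theorem~5.10]{Vil}. Under (Q) we take $a=\|\cdot\|^2-2\varphi$ and $b=\|\cdot\|^2-2\varphi^*$ with $\varphi$ convex and lower semicontinuous, and put $S=\R^d\times\R^d$. Under (C) we put $S=\supp\mu\times\supp\nu$ and take
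\[
a(x)=\min_{y\in\supp\nu}\{c(x,y)-b(y)\},\qquad b(y)=\min_{x\in\supp\mu}\{c(x,y)-a(x)\},\qquad x,y\in\R^d.
\]
The duality gap and the contact set are
\[
\DD(x,y):=c(x,y)-a(x)-b(y),\qquad \Sigma:=\{(x,y)\in S:\DD(x,y)=0\}.
\]
The gap is lower semicontinuous, and for $(x,y)\in S$ the functions $\DD(x,\cdot)$ and $\DD(\cdot,y)$ are nonnegative on $\R^d$. Since $\int c\,d\pi-\OT(\mu,\nu)=\int\DD\,d\pi$ on $\Pi(\mu,\nu)$, a coupling is optimal if and only if it is concentrated on $\Sigma$. In (C), our proofs use the invertibility of $\nabla^2_{xy}c$ only on $\Sigma$.

\subsection{Results}
Under (Q), let $\gamma$ be an optimal plan and define
\[
\cK(\mu,\nu,p):=\int[f_\mu(x)f_\nu(y)]^{-\alpha}\,d\gamma(x,y)\in[0,\infty].
\]
The integrand vanishes where $f_\mu=\infty$, and $y=\nabla\varphi(x)$ holds $\gamma$-a.e.\ elsewhere. Thus $\cK$ does not depend on $\gamma$ and extends the constant of \cite{CGN}.

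\begin{theorem}[$p$-ROT]\label{th:rot}
Let {\rm(Q)} hold and $1<p<\infty$. Then \eqref{eq:rot} holds in each of the following cases:
\begin{enumerate}
\item $p<2$;
\item $s>0$ and $\mu,\nu$ satisfy {\rm(T)};
\item $s\le0$ and $\mu,\nu$ satisfy {\rm(I)};
\item $\cK(\mu,\nu,p)=\infty$.
\end{enumerate}
The limit is finite in cases {\rm(i)--(iii)}. For all $\mu,\nu\in\mathcal P_2$, the limit inferior of the quotient in \eqref{eq:rot} is at least $\fC\cK(\mu,\nu,p)$.
\end{theorem}

\begin{theorem}[EOT]\label{th:eot}
Let {\rm(Q)} hold. Then \eqref{eq:eot} holds in $[-\infty,\infty)$.
\end{theorem}

The next result shows that (T) is the weakest possible tail condition, and that bounded support is not enough when $s\le0$. In both examples the optimal map is the identity.

\begin{theorem}[Optimality]\label{th:sharp}
Let $c(x,y)=\|x-y\|^2$. In each case below there is an open set $\Omega$ with $|\Omega|=1$ such that $\mu:=\cL^d|_\Omega$, for which $\cK(\mu,\mu,p)=1$, has the stated properties.
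\begin{enumerate}
\item Let $s>0$ and let $\mu_0\in\mathcal P_2$ violate {\rm(T)}. Then $\mu(\|x\|>t)\le\mu_0(\|x\|>t)$ for all large $t$, and $\limsup_{\eps\to0}\eps^{-2/D}\ROT_{\eps,p}(\mu,\mu)=\infty$.
\item Let $s\le0$. Then $\Omega$ is bounded and $\limsup_{\eps\to0}\eps^{-2/D}\ROT_{\eps,p}(\mu,\mu)>\fC$. The limit superior is infinite if $p>3$.
\end{enumerate}
\end{theorem}

\begin{remark}[Critical moment]\label{rk:moment}
Let $s>0$. By Markov's inequality, (T) follows from a finite moment of any order larger than
\[
q_*:=\frac{d(1-s)}s=\frac{2d(p-1)}{(d-2)(p-1)+2}.
\]
We have $q_*<2$ if and only if $p<2$, so case (i) of Theorem~\ref{th:rot} is a special case of (ii). For $p\ge2$, a moment of order exactly $q_*$ does not suffice: apply Theorem~\ref{th:sharp}(i) to a measure $\mu_0$ whose mass on the sphere of radius $2^k$, $k\geq1$, is proportional to $2^{-kq_*}k^{-1/s}$.
\end{remark}

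For a general cost, optimal plans may be non-unique and may split mass. Given an optimal plan $\gamma$ with disintegrations $\gamma=\mu(dx)\gamma_x(dy)=\nu(dy)\gamma^y(dx)$, define
\begin{equation}\label{eq:W}
\begin{gathered}
\theta_1(x,y):=\gamma_x(\{y\}),\qquad \theta_2(x,y):=\gamma^y(\{x\}),\qquad J:=\big|\det\tfrac12\nabla^2_{xy}c\big|,\\
W_\gamma(x,y):=\Big(\frac{(\theta_1\theta_2J)(x,y)}{f_\mu(x)f_\nu(y)}\Big)^{1/2}.
\end{gathered}
\end{equation}

\begin{theorem}[Non-degenerate costs]\label{th:cost}
Let {\rm(C)} hold. The minima below are over the optimal plans $\gamma$.
\begin{enumerate}
\item We have
\[
\lim_{\eps\to0^+}\frac{\EOT_\eps(\mu,\nu)-\OT(\mu,\nu)+\frac d2\eps\log(\pi\eps)}\eps=\min_\gamma\int\log W_\gamma\,d\gamma.
\]
The limit is finite if $\Ent(\mu),\Ent(\nu)<\infty$, and $-\infty$ otherwise.
\item If $p>1$ and $s>0$, then
\[
\lim_{\eps\to0^+}\frac{\ROT_{\eps,p}(\mu,\nu)-\OT(\mu,\nu)}{\eps^{2/D}}=\fC\min_\gamma\int W_\gamma^{2\alpha}\,d\gamma<\infty.
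\]
\item If both entropies are finite in {\rm(i)}, or if $\mu,\nu\ll\cL^d$ in {\rm(ii)}, then the minimizer is unique and the regularized optimizers converge weakly to it.
\end{enumerate}
\end{theorem}

The expansions also determine the transport cost of the regularized optimizer $\pi_\eps$. For EOT, the following was shown in \cite{MS} for the quadratic cost, compact supports and finite Fisher information.

\begin{corollary}\label{co:split}
Under {\rm(Q)} or {\rm(C)} with $\Ent(\mu),\Ent(\nu)<\infty$, the EOT optimizer satisfies $\int\DD\,d\pi_\eps=\frac d2\eps+o(\eps)$. If the quotient in \eqref{eq:rot} has a finite limit $A$, the $p$-ROT optimizer satisfies $\eps^{-2/D}\int\DD\,d\pi_\eps\to(1-2/D)A$.
\end{corollary}

Finally, within the class \eqref{eq:elliptic} there is an exact criterion, valid for all $d$ and $p>1$. For $\lambda\in\mathcal P_2$, let
\begin{equation}\label{eq:radius}
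r^\lambda_\eps(z):=\sup\{r>0:\ r^2\lambda(\ball(z,r))^{p-1}\le\eps\},\qquad g^\lambda_\eps:=\eps^{-2/D}(r^\lambda_\eps)^2.
\end{equation}
We say that $\lambda$ \emph{satisfies} (U) if $g_\eps^\lambda$ converges in $L^1(\lambda)$ as $\eps\to0$.

\begin{proposition}\label{pr:criterion}
Let {\rm(Q)} and \eqref{eq:elliptic} hold, and let $\cK(\mu,\nu,p)<\infty$. Then \eqref{eq:rot} holds if and only if $\mu$ satisfies {\rm(U)}.
\end{proposition}

We do not have such a criterion for individual pairs without \eqref{eq:elliptic}, and we do not treat general costs when $s\le0$.

\subsection{Proof idea}
The contact set has a Lipschitz parametrization $z\mapsto(X(z),Y(z))$, however rough the potentials are. An optimal plan is then the image of a measure $\rho$ on $\R^d$. A \emph{symmetric} coupling $\sigma$ of $\rho$ with itself produces a coupling of $\mu$ and $\nu$, by matching $X(z)$ with $Y(z')$. By symmetry the potentials drop out of its excess cost, which becomes the integral of a cross-difference $\delta(z,z')\le L\|z-z'\|^2$. This bound replaces the upper Hessian bound in \eqref{eq:elliptic}, and Rademacher's theorem replaces the smoothness.

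We use Gaussian or Barenblatt kernels on compact sets where $\delta$ is nearly quadratic, and block couplings for the remaining mass. For $p$-ROT the blocks have the variable size $r_\eps^\rho$, which balances transport against penalty at each point. The remainder is then negligible under (U), and a covering argument derives (U) from (T) or (I). The lower bound applies Fenchel's inequality on finitely many rectangles, each containing one branch of $\Sigma$.

To treat all cases together, we let $p=1$ stand for EOT. For a finite measure $\pi=h\,(\mu\otimes\nu)$, set
\[
F_{\eps,1}(\pi):=\int\Big(\frac\DD\eps+\log h+\frac d2\log(\pi\eps)\Big)d\pi,\qquad F_{\eps,p}(\pi):=\eps^{-2/D}\int\big(\DD+\eps h^{p-1}\big)\,d\pi\quad(p>1),
\]
with value $+\infty$ if there is no density. The quotients in \eqref{eq:eot} and \eqref{eq:rot} equal $\min_{\Pi(\mu,\nu)}F_{\eps,p}$. For an optimal plan $\gamma$, set
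\[
\cF_1(\gamma):=\int\log W_\gamma\,d\gamma,\qquad \cF_p(\gamma):=\fC\int W_\gamma^{2\alpha}\,d\gamma\quad(p>1).
\]

\section{Lower bound}\label{se:lower}
Throughout Sections~\ref{se:lower} and~\ref{se:upper}, (Q) or (C) holds and $\eps\le1$. Constants $C$ may depend on $d,p,c,\mu,\nu$ and on the optimal plan under consideration.

\subsection{Auxiliary lemmas}
We use Alexandrov's theorem for semiconcave functions in the following form \cite[Theorem~14.25]{Vil}. At Lebesgue-a.e.\ $y$ with $b(y)>-\infty$, the function $b$ has a second-order Taylor expansion, and all its supergradients at $y'$ equal $\nabla b(y)+\nabla^2b(y)(y'-y)+o(\|y'-y\|)$. The same holds for $a$.

\subsubsection{Geometry of the contact set}
\begin{lemma}[Minty coordinates]\label{le:minty}
\begin{enumerate}
\item There are a Borel set $Z\subset\R^d$ and a Lipschitz map $(X,Y):\R^d\to\R^d\times\R^d$ that maps $Z$ bijectively onto $\Sigma$, with Borel inverse $\zeta$. Under {\rm(Q)}, $\zeta(x,y)=x+y$. Under {\rm(C)}, $Z$ is bounded.
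\item There is $N<\infty$ such that $\Sigma_x:=\{y:(x,y)\in\Sigma\}$ has at most $N$ points if $a$ is differentiable at $x$, and likewise with the variables exchanged. Under {\rm(Q)}, $N=1$.
\item $\int_Se^{-\DD(x,y)/\eps}e^{-2\|x\|^2-2\|y\|^2}dx\,dy\le C\eps^{d/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a chart we mean a product $O$ of two open convex sets, with an invertible matrix $P$ such that $\|(\nabla^2_{xy}c+2P)P^{-1}\|\le1$ on $O$. Under (Q) we use the single chart $O=\R^{2d}$, $P=I$. Under (C), finitely many bounded charts $(O_j,P_j)$ cover the compact set $\Sigma$. Let $N$ be the number of charts. For $w=(x,y)$ and $w'=(x',y')$, the cross-difference is
\begin{equation}\label{eq:cross}
\begin{aligned}
\Delta(w,w')&:=c(x,y')+c(x',y)-c(x,y)-c(x',y')\\
&=-\int_0^1\!\!\int_0^1\big\langle x-x',\nabla^2_{xy}c\big(x'+t(x-x'),y'+t'(y-y')\big)(y-y')\big\rangle\,dt\,dt'.
\end{aligned}
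\end{equation}
Let $w,w'\in O\cap S$, $u=x-x'$ and $v=P(y-y')$. Then
\[
\Delta\le2\langle u,v\rangle+\|u\|\|v\|\le\|u+v\|^2-\tfrac12(\|u\|^2+\|v\|^2).
\]
Since $\DD(w)+\DD(w')+\Delta=\DD(x,y')+\DD(x',y)\ge0$, we obtain
\begin{equation}\label{eq:minty}
\tfrac12(\|u\|^2+\|v\|^2)\le\|u+v\|^2+\DD(w)+\DD(w').
\end{equation}

(i) By \eqref{eq:minty}, the map $(x,y)\mapsto x+Py$ has a Lipschitz inverse on $\Sigma\cap O$. Under (C), split $\Sigma$ into disjoint Borel sets $\Sigma_j\subset O_j$. On $\Sigma_j$ put $\zeta=x+P_jy+z_j$, with constants $z_j$ such that the images have mutual distances at least one. In both settings, $\zeta$ is a Borel injection with Lipschitz inverse on $Z:=\zeta(\Sigma)$. Extend this inverse to a Lipschitz map on $\R^d$.

(ii) Each $y\in\Sigma_x$ satisfies $\nabla_xc(x,y)=\nabla a(x)$. In a chart, every average of $\nabla^2_{xy}c$ is invertible, so this equation has at most one solution there. The same argument applies in the other variable.

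(iii) In a chart, use the variables $x$ and $z=x+Py$. For fixed $z$, the set of $x$ with $(x,y)\in O\cap S$ and $\DD\le t$ has diameter at most $2\sqrt t$, by \eqref{eq:minty}. So the integral of $e^{-\DD/\eps}$ in $x$ is at most $C\eps^{d/2}$. Under (Q), the weight is at most $e^{-\|z\|^2}$. Under (C), $z$ is bounded, and $\DD$ is bounded away from zero on the part of $S$ outside the charts.
\end{proof}

For $z,z'\in Z$, define
\begin{equation}\label{eq:delta}
\delta(z,z'):=\tfrac12\big[\DD(X(z),Y(z'))+\DD(X(z'),Y(z))\big].
\end{equation}
This is half the cross-difference of the two points of $\Sigma$. Hence \eqref{eq:cross} gives $0\le\delta(z,z')\le L\|z-z'\|^2$ for a constant $L$.

Fix an optimal plan $\gamma$, and set $\rho:=\zeta_\#\gamma\in\mathcal P_2$ and $W:=W_\gamma$. We regard functions of $(x,y)\in\Sigma$ also as functions of $z\in Z$. Let
\[
Z_\reg:=\{z\in Z:\ f_\mu(X(z))<\infty,\ f_\nu(Y(z))<\infty\},
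\]
so that $W=0$ off $Z_\reg$.

\begin{lemma}[Jacobian identities]\label{le:jac}
The following hold up to $\rho$-null sets.
\begin{enumerate}
\item $Z_\reg\subset\{f_\rho<\infty\}$. On $\{f_\rho<\infty\}$ there is a bounded Borel field $Q$ of positive semidefinite matrices such that
\[
\delta(z,z')=\|z'-z\|^2_{Q(z)}+o(\|z'-z\|^2)\quad\text{as }Z\ni z'\to z,
\]
and $\det Q=0$ off $Z_\reg$.
\item $Z_\reg$ is a countable union of Borel sets on which $X$ and $Y$ are injective. Every such set $E$ satisfies $X_\#(\rho|_E)\le(\sup_E\theta_1)\mu$ and $Y_\#(\rho|_E)\le(\sup_E\theta_2)\nu$.
\item On $Z_\reg$, the matrix $H:=\frac12\nabla^2_{yy}\DD(x,y)$ exists and is positive definite, and
\begin{equation}\label{eq:Wid}
0<W=\frac{\theta_1\theta_2\sqrt{\det Q}}{f_\rho}=\frac{\theta_1\sqrt{\det H}}{f_\nu(y)}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_X$ be the set of $z\in Z$ where $f_\rho<\infty$ and $X$ is differentiable with $\det\nabla X\ne0$. The restriction of $\rho$ to $Z\setminus Z_X$ is concentrated on the union of a Lebesgue-null set and $\{\det\nabla X=0\}$. By the area formula, $X$ maps this union to a null set. Since $X_\#\rho=\mu$, it follows that $f_\mu(X(z))=\infty$ for $\rho$-a.e.\ $z\notin Z_X$.

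The set $Z_X$ is a countable union of Borel sets $E$ on which $X$ is injective \cite[Section~3.3]{EG}. By the area formula, $X_\#(\rho|_E)$ is absolutely continuous, with density $f_\rho(z)/|\det\nabla X(z)|$ at $X(z)$. Thus $f_\mu\circ X<\infty$ a.e.\ on $E$. On the other hand, $(X,Y)(E)$ is a graph over $X(E)$. Disintegrating $\gamma$ shows that $X_\#(\rho|_E)$ has $\mu$-density $\theta_1(z)$ at $X(z)$. The same reasoning applies to $Y$. Therefore $Z_\reg=Z_X\cap Z_Y$ up to a null set, (ii) holds, and
\begin{equation}\label{eq:MA}
\theta_1f_\mu\,|\det\nabla X|=f_\rho=\theta_2f_\nu\,|\det\nabla Y|>0\qquad\text{on }Z_\reg.
\end{equation}

Almost every $z$ with $f_\rho(z)<\infty$ is a Lebesgue density point of $Z$ at which $X$ and $Y$ are differentiable. At such a point, put $P=-\frac12\nabla^2_{xy}c(X(z),Y(z))$, and let $Q$ be the symmetric part of $\nabla X^\top P\,\nabla Y$. The expansion in (i) follows from \eqref{eq:cross}. As $\delta\ge0$ and $z$ is a density point, $Q\succeq0$. Off $Z_\reg$, some $v\neq0$ lies in the kernel of $\nabla X$ or of $\nabla Y$. Then $\langle v,Qv\rangle=0$, so $\det Q=0$.

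The measure $Y_\#(\rho|_{Z_\reg})$ is absolutely continuous, so Alexandrov's theorem applies to $b$ at $y=Y(z)$ for a.e.\ $z\in Z_\reg$. We have $H\succeq0$ because $y$ minimizes $\DD(x,\cdot)$. For each $z'\in Z$, the vector $\nabla_yc(X(z'),Y(z'))$ is a supergradient of $b$ at $Y(z')$. Differentiating at the density point $z$ gives
\[
\nabla^2_{yx}c\,\nabla X+\nabla^2_{yy}c\,\nabla Y=\nabla^2b\,\nabla Y,\qquad\text{that is,}\qquad H\nabla Y=P^\top\nabla X.
\]
Hence $H$ is invertible and $\nabla X^\top P\,\nabla Y=\nabla Y^\top H\,\nabla Y$ is symmetric. Consequently
\[
\det Q=J\,|\det\nabla X|\,|\det\nabla Y|,\qquad \det H=J\,|\det\nabla X|/|\det\nabla Y|,
\]
and \eqref{eq:Wid} follows from \eqref{eq:MA}.
\end{proof}

\begin{remark}\label{rk:F}
Under (Q), Lemma~\ref{le:minty}(ii) gives $\theta_1=\theta_2=J=1$ a.e.\ on $Z_\reg$. Hence $\cF_p(\gamma)=\fC\cK(\mu,\nu,p)$ for $p>1$, and $\cF_1(\gamma)=-\frac12(\Ent(\mu)+\Ent(\nu))$. In both settings, $J$ is bounded above and away from zero on $\Sigma$, and $\theta_1,\theta_2\le1$. If $\mu,\nu\ll\cL^d$, the same lemma gives $\int\log\theta_j\,d\gamma\ge-\log N$. Thus $\log W\in L^1(\gamma)$ if both entropies are finite, and $\cF_1(\gamma)=-\infty$ otherwise.
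\end{remark}

\subsubsection{Local profiles and rectangles}
The first lemma restates the Barenblatt computation of \cite{CGN}. Let $\Xi(t):=\sup_{h\ge0}(th-h^p)$.

\begin{lemma}[Barenblatt profile]\label{le:profile}
Let $p>1$. For $u>0$ and $\lambda(u):=p(u/\mathfrak B_{d,p})^{2\alpha}$,
\begin{equation}\label{eq:dualprofile}
\lambda(u)-\frac1u\int\Xi(\lambda(u)-\|v\|^2)\,dv=\fC u^{2\alpha}.
\end{equation}
For $A\succ0$ and $t>0$, there is an approximate identity $(k_\eps)$ of even probability densities with
\begin{equation}\label{eq:primalprofile}
\int\big(\|v\|_A^2k_\eps+\eps t^{p-1}k_\eps^p\big)\,dv=\fC\,\eps^{2/D}\big(t\sqrt{\det A}\big)^{2\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
The supremum defining $\Xi(\lambda-\|v\|^2)$ is attained at $h(v)=((\lambda-\|v\|^2)_+/p)^{1/(p-1)}$. A beta integral gives $\int h=\mathfrak B_{d,p}(\lambda/p)^{1/(2\alpha)}$, which equals $u$ for $\lambda=\lambda(u)$. The function $\lambda\mapsto\int\Xi(\lambda-\|v\|^2)dv$ is homogeneous of degree $1+\frac1{2\alpha}$ and has derivative $\int h$. Its value at $\lambda(u)$ is therefore $2\alpha u\lambda(u)/(1+2\alpha)$, which gives \eqref{eq:dualprofile}. Equivalently, $u^{-1}\int(\|v\|^2h+h^p)=\fC u^{2\alpha}$. For \eqref{eq:primalprofile}, take $u=t\sqrt{\det A}$ and $k_\eps(v)=t^{-1}\eps^{-d/D}h(\eps^{-1/D}A^{1/2}v)$.
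\end{proof}

\begin{lemma}[Rectangles]\label{le:rect}
For $\eta\in(0,1)$, there are finitely many disjoint Borel rectangles $E_i\times V_i$, with union $U$, and numbers $W_i>0$ such that:
\begin{enumerate}
\item $\gamma(\{W>0\}\setminus U)\le\eta$, and $W_i\le W\le(1+\eta)^2W_i$ holds $\gamma$-a.e.\ on $E_i\times V_i$;
\item for every Borel set $E\subset E_i$ and every nonincreasing $\Phi:[0,\infty]\to[0,\infty)$,
\[
\int_{E\times V_i}\Phi(\DD)\,d(\mu\otimes\nu)\le\frac{\gamma(E\times V_i)}{W_i}\int_{\R^d}\Phi(\|v\|^2)\,dv.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma$-a.e.\ $(x,y)$ with $W>0$, we have $\DD(x,y')=\|y'-y\|_H^2+o(\|y'-y\|^2)$ with $H\succ0$. By Lebesgue's differentiation theorem, also $|\nu-f_\nu(y)\cL^d|(\ball(y,r))=o(r^d)$. Compare the sublevel sets of $\DD(x,\cdot)$ with ellipsoids and use \eqref{eq:Wid}. For all small $\tau$, depending on $(x,y)$, this gives
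\begin{equation}\label{eq:section}
\begin{gathered}
\Sigma_x\cap\ball(y,\tau)=\{y\},\\
\nu\{y'\in\ball(y,\tau):\DD(x,y')\le t\}\le(1+\eta)\frac{\theta_1}{W}\,v_dt^{d/2}\quad\text{for all }t>0.
\end{gathered}
\end{equation}
Fix $\tau$ such that \eqref{eq:section} fails on a subset of $\{W>0\}$ of $\gamma$-measure at most $\eta/2$. Partition $\R^d$ into cubes of diameter less than $\tau$, and $(0,\infty)$ into the intervals $[(1+\eta)^k,(1+\eta)^{k+1})$, $k\in\mathbb Z$. By inner regularity, finitely many compact sets $K_i\subset\Sigma$ cover $\{W>0\}$ up to measure $\eta$ and have the following properties. On $K_i$, \eqref{eq:section} holds, $y$ lies in one cube $V_i$, and $W$ lies in one interval $I_i$. Moreover, the pairs $(V_i,I_i)$ are distinct.

Let $E_i$ be the first projection of $K_i$, and $W_i:=(\min I_i)/(1+\eta)$. For $x\in E_i$, the set $\Sigma_x\cap V_i$ is a single point $y_i(x)$. Hence $(E_i\times V_i)\cap\Sigma=K_i$, the rectangles are disjoint, and (i) holds. Also $\gamma_x(V_i)=\theta_1(x,y_i(x))$ for $\mu$-a.e.\ $x\in E_i$. So \eqref{eq:section} yields
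\[
\nu\{y'\in V_i:\DD(x,y')\le t\}\le W_i^{-1}\gamma_x(V_i)\,|\{v:\|v\|^2\le t\}|.
\]
The layer-cake formula and integration over $x\in E$ give (ii).
\end{proof}

\subsection{Proof of the lower bound}
\begin{proposition}\label{pr:lower}
Let $p\ge1$ and $\eps_n\to0$. Suppose that $\pi_n\in\Pi(\mu,\nu)$ converges weakly to $\gamma$ and that $\sup_nF_{\eps_n,p}(\pi_n)<\infty$. Then $\gamma$ is optimal and $\liminf_nF_{\eps_n,p}(\pi_n)\ge\cF_p(\gamma)$. If $p>1$, then for every Borel set $A\subset\R^d$,
\begin{equation}\label{eq:locallower}
\liminf_nF_{\eps_n,p}(\pi_n|_{A\times\R^d})\ge\fC\int_{A\times\R^d}W^{2\alpha}\,d\gamma.
\end{equation}
\end{proposition}
\begin{proof}
Both penalties are nonnegative on $\Pi(\mu,\nu)$, so $\int\DD\,d\pi_n\to0$. By lower semicontinuity, $\gamma$ is optimal. As the marginals are fixed, approximation by continuous functions shows that
\begin{equation}\label{eq:stable}
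\int u(x)v(y)\,d\pi_n\to\int u(x)v(y)\,d\gamma
\end{equation}
whenever one of the Borel functions $u,v$ is bounded and the other is integrable for its marginal. Take the rectangles of Lemma~\ref{le:rect}, and write $\eps=\eps_n$ and $h$ for the density of $\pi_n$.

\emph{Case $p>1$.} On $R_i:=(E_i\cap A)\times V_i$, with $\lambda_i:=\lambda(W_i)$, the definition of $\Xi$ gives
\[
\DD h+\eps h^p\ge\eps^{2/D}\lambda_ih-\eps\,\Xi\big((\eps^{2/D}\lambda_i-\DD)/\eps\big).
\]
By scaling, $\eps\int\Xi((\eps^{2/D}\lambda_i-\|v\|^2)/\eps)\,dv=\eps^{2/D}\int\Xi(\lambda_i-\|v\|^2)\,dv$. Lemma~\ref{le:rect}(ii) therefore yields
\[
F_{\eps,p}(\pi_n|_{A\times\R^d})\ge\sum_i\Big[\lambda_i\pi_n(R_i)-\frac{\gamma(R_i)}{W_i}\int\Xi(\lambda_i-\|v\|^2)\,dv\Big].
\]
By \eqref{eq:stable} and \eqref{eq:dualprofile}, the right-hand side tends to $\fC\sum_i\gamma(R_i)W_i^{2\alpha}$. Letting $\eta\to0$, Lemma~\ref{le:rect}(i) and Fatou's lemma give \eqref{eq:locallower}.

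\emph{Case $p=1$.} By Remark~\ref{rk:F}, we may assume that both entropies are finite. Then $W>0$ a.e.\ and $\log W\in L^1(\gamma)$. Put $m_\eps:=(\pi\eps)^{-d/2}e^{-\DD/\eps}$. For $M>0$, define $\psi:=\log W_i$ on $E_i\times V_i$ and $\psi:=-M-\Lambda$ off $U$, where
\[
\Lambda(x,y):=\log f_\mu(x)+2\|x\|^2+\log f_\nu(y)+2\|y\|^2.
\]
Applying $\log t\ge1-1/t$ to $t=h/(m_\eps e^\psi)$, we get
\[
F_{\eps,1}(\pi_n)=\int\log\frac h{m_\eps}\,d\pi_n\ge\int\psi\,d\pi_n+1-\int e^\psi m_\eps\,d(\mu\otimes\nu).
\]
In the last integral, $U$ contributes at most $\gamma(U)\le1$ by Lemma~\ref{le:rect}(ii), and $U^c$ contributes at most $Ce^{-M}$ by Lemma~\ref{le:minty}(iii). The set $U^c$ is a finite disjoint union of rectangles, so \eqref{eq:stable} gives $\int\psi\,d\pi_n\to\int\psi\,d\gamma$. Thus
\[
\liminf_nF_{\eps_n,1}(\pi_n)\ge\int_U\log W\,d\gamma-2\log(1+\eta)-\int_{U^c}(M+\Lambda)\,d\gamma-Ce^{-M}.
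\]
Since $\gamma(U^c)\le\eta$, the claim follows by letting $\eta\to0$ and then $M\to\infty$.
\end{proof}

\section{Upper bound}\label{se:upper}
We fix an optimal plan $\gamma$, with $\rho$ and $W$ as above, and prove the following.

\begin{proposition}\label{pr:upper}
Let $p=1$, or let $p>1$ and suppose that $\rho$ satisfies {\rm(U)}. Then
\[
\limsup_{\eps\to0}\min_{\Pi(\mu,\nu)}F_{\eps,p}\le\cF_p(\gamma)<\infty.
\]
\end{proposition}

\subsection{Auxiliary lemmas}
\subsubsection{Symmetric couplings}
Write $(X\times Y)(z,z'):=(X(z),Y(z'))$. This map sends $\Pi(\rho,\rho)$ into $\Pi(\mu,\nu)$.

\begin{lemma}\label{le:push}
Let $E\subset Z$ and $t>0$ satisfy $X_\#(\rho|_E)\otimes Y_\#(\rho|_E)\le t\,\mu\otimes\nu$; the choice $t=1$ is always admissible. Let $\sigma=h\,(\rho\otimes\rho)$ be a finite symmetric measure on $E\times E$. Then $\pi:=(X\times Y)_\#\sigma$ has a density $\tilde h$ with respect to $\mu\otimes\nu$, and
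\[
\int\DD\,d\pi=\int\delta\,d\sigma,\qquad\int\tilde h^{p-1}d\pi\le\int(th)^{p-1}d\sigma,\qquad\int\log\tilde h\,d\pi\le\int\log(th)\,d\sigma.
\]
\end{lemma}
\begin{proof}
The identity follows from \eqref{eq:delta} and symmetry. The image of $\rho|_E\otimes\rho|_E$ is $g\,(\mu\otimes\nu)$ with $g\le t$. Hence $\tilde h=g\bar h\le t\bar h$, where $\bar h$ is the conditional expectation of $h$ given $X\times Y$ under $\rho|_E\otimes\rho|_E$. Apply Jensen's inequality to $\bar h^p$ and $\bar h\log\bar h$.
\end{proof}

\subsubsection{Quantization at a variable scale}
In this subsection $p>1$ and $\rho\in\mathcal P_2$ is arbitrary. Write $r=r_\eps^\rho$ and $g_\eps=g_\eps^\rho$, as defined in \eqref{eq:radius}. One-sided limits in the definition give
\begin{equation}\label{eq:balance}
r(z)^2\rho\big(\ball(z,r(z))\big)^{p-1}\le\eps\le r(z)^2\rho\big(\overline\ball(z,r(z))\big)^{p-1}.
\end{equation}
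The function $r$ is $1$-Lipschitz, by inclusion of balls. Thus $\sqrt\eps\le r(z)\le\|z\|+r_1^\rho(0)$ for $\eps\le1$. For $z\in\supp\rho$ we have $r(z)\to0$ as $\eps\to0$, and so \eqref{eq:balance} implies
\begin{equation}\label{eq:glimit}
g_\eps\to g:=(v_df_\rho)^{-2\alpha}\qquad\rho\text{-a.e.}
\end{equation}
In particular, (U) means that $g\in L^1(\rho)$ and $g_\eps\to g$ in $L^1(\rho)$.

\begin{lemma}[Completion]\label{le:complete}
Let $\chi$ be Borel with $0<\eta\le\chi\le1$. There is a symmetric measure $\sigma=h\,(\rho\otimes\rho)$ with both marginals equal to $\chi\rho$ and
\[
\int\|z-z'\|^2d\sigma\le144\int r^2\chi\,d\rho,\qquad\eps\int h^{p-1}d\sigma\le36\,\eta^{-p}\int r^2\chi^{2p}\,d\rho.
\]
\end{lemma}
\begin{proof}
Go through the classes $\{2^k\le r<2^{k+1}\}$ in increasing order of $k$, which is possible as $r\ge\sqrt\eps$. In each class, select a maximal family of balls $\overline\ball(z,2r(z))$ that are disjoint from each other and from those already selected. This yields countably many centers $z_j$, with $r_j:=r(z_j)$. By maximality, every $z$ admits an index $i$ with
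\begin{equation}\label{eq:near}
r_i\le2r(z),\qquad\|z-z_i\|\le2r(z)+2r_i\le6r(z).
\end{equation}
Suppose that $z\in\overline\ball(z_j,r_j)$. If $i=j$, then $r_j\le2r(z)$. If $i\ne j$, then $\|z_i-z_j\|>2r_j$, and so $r_j<\|z-z_i\|\le6r(z)$.

Assign the points of $\overline\ball(z_j,r_j)$ to $j$, and every other point to the first $i$ satisfying \eqref{eq:near}. This defines a Borel partition $(C_j)$. By \eqref{eq:balance},
\[
\|z-z_j\|\le6r(z),\qquad\eps\rho(C_j)^{1-p}\le r_j^2\le36\,r(z)^2\qquad\text{for }z\in C_j.
\]
Put $\lambda=\chi\rho$ and $\sigma=\sum_j\lambda|_{C_j}\otimes\lambda|_{C_j}/\lambda(C_j)$. The first estimate follows from the bound $\|z-z'\|^2\le72(r(z)^2+r(z')^2)$ on $C_j\times C_j$. For the second, the Cauchy--Schwarz inequality and $\lambda(C_j)\ge\eta\rho(C_j)$ give
\[
\int h^{p-1}d\sigma=\sum_j\frac{(\int_{C_j}\chi^p\,d\rho)^2}{\lambda(C_j)^p}\le\eta^{-p}\sum_j\rho(C_j)^{1-p}\int_{C_j}\chi^{2p}\,d\rho.\qedhere
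\]
\end{proof}

\begin{lemma}\label{le:U}
The measure $\rho$ satisfies {\rm(U)} in each of the following cases:
\begin{enumerate}
\item $s>0$ and $\rho$ satisfies {\rm(T)};
\item $s\le0$, {\rm(Q)} holds, $\mu,\nu$ satisfy {\rm(I)}, and $\rho=\zeta_\#\gamma$ for the optimal plan $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:glimit} and Vitali's theorem, it suffices to show that $\int_{\{g_\eps>M\}}g_\eps\,d\rho\to0$ as $M\to\infty$, uniformly in $\eps\le1$. For $z\in\supp\rho$, let $B_z:=\overline\ball(z,r(z)/4)$. The first inequality in \eqref{eq:balance} gives $g_\eps(z)\le C(|B_z|/\rho(B_z))^{2\alpha}$. Since $r$ is $1$-Lipschitz, $g_\eps\le2g_\eps(z)$ on $B_z$. Therefore
\begin{equation}\label{eq:ballbound}
\int_{B_z}g_\eps\,d\rho\le C\rho(B_z)^s|B_z|^{1-s},\qquad\rho(B_z)\le CM^{-\frac1{2\alpha}}|B_z|\quad\text{if }g_\eps(z)>M.
\end{equation}
By Besicovitch's theorem \cite[Theorem~2.7]{Mat}, a bounded subset of $\supp\rho$ is covered by countably many balls $B_z$ centered in it, with overlap bounded in terms of $d$.

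(i) Let $A_0=\overline\ball(0,1)$ and $A_k=\{2^{k-1}<\|z\|\le2^k\}$ for $k\geq1$. Cover $A_k\cap\supp\rho\cap\{g_\eps>M\}$ in this way by balls $B_j$. As $r(z)\le\|z\|+C$, they lie in $\ball(0,C2^k)$. For $k\ge k_0$ they also lie in $\{\|z\|>2^{k-2}\}$, where $k_0$ does not depend on $\eps$ or $M$. Put $T_k=\rho(\|z\|>2^{k-2})$ for $k\ge k_0$, and $T_k=1$ otherwise. By \eqref{eq:ballbound} and H\"older's inequality,
\[
\int_{A_k\cap\{g_\eps>M\}}g_\eps\,d\rho\le C\Big(\sum_j\rho(B_j)\Big)^s\Big(\sum_j|B_j|\Big)^{1-s}\le C\,2^{kd(1-s)}\min\big\{T_k,M^{-\frac1{2\alpha}}2^{kd}\big\}^s.
\]
By (T) and dominated convergence, the sum over $k$ tends to zero as $M\to\infty$.

(ii) Here $2\alpha\ge1$, and $\rho$ is the image of the uniform law on $(0,1)$ under the sum $q=q_\mu+q_\nu$ of the quantile functions. By (I), $q$ is bounded, strictly increasing, and absolutely continuous between finitely many jumps. Its derivative $q'=1/f_\mu(q_\mu)+1/f_\nu(q_\nu)$ belongs to $L^{2\alpha}(0,1)$. Hence $\supp\rho$ is a finite union of nondegenerate compact intervals. The radii are bounded on it, so
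\[
|B_z|\le C|B_z\cap\supp\rho|=C\int_{q^{-1}(B_z)}q'.
\]
Since $|q^{-1}(B_z)|=\rho(B_z)$, Jensen's inequality gives $\rho(B_z)^s|B_z|^{1-s}\le C\int_{q^{-1}(B_z)}(q')^{2\alpha}$. Cover $\supp\rho\cap\{g_\eps>M\}$ as above, and let $G$ be the union of the balls. By \eqref{eq:ballbound},
\[
\int_{\{g_\eps>M\}}g_\eps\,d\rho\le C\int_{q^{-1}(G)}(q')^{2\alpha},\qquad|q^{-1}(G)|=\rho(G)\le CM^{-\frac1{2\alpha}}.
\]
Absolute continuity of the integral finishes the proof.
\end{proof}

\subsection{The leading subcoupling}\label{se:lead}
Fix $\eta\in(0,1/2)$. Let $\omega:=\theta_1\theta_2$ on $Z_\reg$ and $\omega:=1$ elsewhere, and set
\[
W^\eta:=(1+\eta)^3\,\omega\,\frac{\sqrt{\det(Q+3\eta I)}}{f_\rho},
\]
with $W^\eta:=0$ where $f_\rho=\infty$. By Lemma~\ref{le:jac},
\begin{equation}\label{eq:Weta}
W^\eta\le C/f_\rho,\qquad W^\eta\downarrow W\quad\rho\text{-a.e.\ as }\eta\downarrow0.
\end{equation}
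We choose finitely many disjoint compact sets $E_i\subset Z\cap\{f_\rho<\infty\}$, numbers $f_i,t_i,\tau>0$ and matrices $A_i\succ0$ such that, for $z\in E_i$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $f_i\le f_\rho(z)\le(1+\eta)f_i$;
\item $A_i\preceq Q(z)+3\eta I$, and $\delta(z,z')\le\|z-z'\|_{A_i}^2$ for $z'\in Z$ with $\|z-z'\|\le\tau$;
\item $(E_i,t_i)$ is admissible in Lemma~\ref{le:push}, and $t_i\le(1+\eta)^2\omega(z)$.
\end{enumerate}
To find them, split $\{f_\rho<\infty\}$, up to a null set, into countably many Borel pieces. On each piece, $f_\rho$ should vary by a factor of at most $1+\eta$, and $Q$ should lie within distance $\eta$ of a fixed symmetric matrix $Q_i$. Put $A_i=Q_i+2\eta I$. Each piece should either be disjoint from $Z_\reg$, in which case $t_i=1$, or be a set as in Lemma~\ref{le:jac}(ii) on which $\theta_1$ and $\theta_2$ vary by factors of at most $1+\eta$. In the second case, $t_i$ is the product of their suprema. By Lemma~\ref{le:jac}(i), the set of points where (b) fails has measure tending to zero with $\tau$. Remove it, keep finitely many pieces, and pass to compact subsets.

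In this way, the $\rho$-measure of $\{f_\rho<\infty\}\setminus\bigcup_iE_i$ can be made arbitrarily small. We make it at most $\eta$. If $p>1$, we also arrange that $\int_{(\bigcup_iE_i)^c}g\,d\rho\le\eta^{2p}$. This is possible because $g$ is integrable by (U) and vanishes where $f_\rho=\infty$. Conditions (a)--(c) imply
\begin{equation}\label{eq:ui}
u_i:=t_i\sqrt{\det A_i}/f_i\le W^\eta\qquad\text{on }E_i.
\end{equation}

For $p>1$, let $k_{i,\eps}$ be the kernel of Lemma~\ref{le:profile} with $A=A_i$ and $t=t_i/f_i$. For $p=1$, let $k_{i,\eps}(v)=\sqrt{\det A_i}\,(\pi\eps)^{-d/2}e^{-\|v\|_{A_i}^2/\eps}$. Define the symmetric measures
\[
\sigma_i:=(1-\eta)f_i\,k_{i,\eps}(z-z')\,\mathbf 1_{\{z,z'\in E_i,\ \|z-z'\|\le\tau\}}\,dz\,dz',
\]
and let $\pi_i:=(X\times Y)_\#\sigma_i$ and $\pi_{\rm lead}:=\sum_i\pi_i$. By (a), the density of $\sigma_i$ with respect to $\rho\otimes\rho$ is at most $k_{i,\eps}(z-z')/f_i$. The measure $\pi_i$ lives within distance $C\tau$ of $(X,Y)(E_i)$, and these compact sets are disjoint. After decreasing $\tau$, the $\pi_i$ have disjoint supports, so
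\[
F_{\eps,p}(\pi_{\rm lead})=\sum_iF_{\eps,p}(\pi_i).
\]

Write the common marginal of $\sum_i\sigma_i$ as $(1-\chi_\eps)\rho$. Then $\eta\le\chi_\eps\le1$. Since the kernels are approximate identities, $\chi_\eps\to\chi$ in $L^1(\rho)$, where
\begin{equation}\label{eq:chi}
\chi=1-(1-\eta)f_i/f_\rho\le2\eta\quad\text{on }E_i,\qquad\chi=1\quad\text{off }\textstyle\bigcup_iE_i.
\end{equation}
If $\sigma_{\rm rem}$ is symmetric with marginals $\chi_\eps\rho$ and $\pi_{\rm rem}:=(X\times Y)_\#\sigma_{\rm rem}$, then $\pi_{\rm lead}+\pi_{\rm rem}\in\Pi(\mu,\nu)$.

\subsection{Proof of Proposition~\ref{pr:upper} for $p$-ROT}
By Lemma~\ref{le:push}, \eqref{eq:primalprofile} and \eqref{eq:ui},
\[
F_{\eps,p}(\pi_{\rm lead})\le\fC\sum_if_i|E_i|\,u_i^{2\alpha}\le\fC\int(W^\eta)^{2\alpha}d\rho.
\]
Take $\sigma_{\rm rem}$ from Lemma~\ref{le:complete}, applied to $\chi_\eps$. Convexity gives $(h_1+h_2)^p\le(1-\eta)^{1-p}h_1^p+\eta^{1-p}h_2^p$. Combining this with Lemma~\ref{le:push} for $t=1$ and with $\delta\le L\|z-z'\|^2$, we find
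\[
F_{\eps,p}(\pi_{\rm lead}+\pi_{\rm rem})\le(1-\eta)^{1-p}F_{\eps,p}(\pi_{\rm lead})+144L\int g_\eps\chi_\eps\,d\rho+36\,\eta^{1-2p}\int g_\eps\chi_\eps^{2p}\,d\rho.
\]
By (U), the two integrals converge to $\int g\chi\,d\rho$ and $\int g\chi^{2p}d\rho$. By \eqref{eq:chi} and the choice of the $E_i$, these limits are at most $C\eta$ and $C\eta^{2p}$. Hence
\[
\limsup_{\eps\to0}\min F_{\eps,p}\le(1-\eta)^{1-p}\,\fC\int(W^\eta)^{2\alpha}d\rho+C\eta.
\]
By \eqref{eq:Weta}, $(W^\eta)^{2\alpha}\le Cg\in L^1(\rho)$. Let $\eta\to0$ and use dominated convergence.\qed

\subsection{Proof of Proposition~\ref{pr:upper} for EOT}
We have $\cF_1(\gamma)<\infty$ by Remark~\ref{rk:F}. Let $(C_j)$ be a grid of half-open cubes with side $\sqrt\eps$ and centers $z_j$. For a measure $\lambda\le\rho$, consider
\[
\sigma^\lambda:=\sum_{j:\lambda(C_j)>0}\frac{\lambda|_{C_j}\otimes\lambda|_{C_j}}{\lambda(C_j)},\qquad\pi^\lambda:=(X\times Y)_\#\sigma^\lambda.
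\]
On $C_j\times C_j$, we have $\delta\le Ld\eps$, and the density of $\sigma^\lambda$ with respect to $\rho\otimes\rho$ is at most $1/\lambda(C_j)$. For any numbers $q_j>0$, Lemma~\ref{le:push} and $\log t\le t$ give
\begin{equation}\label{eq:grid}
\begin{aligned}
F_{\eps,1}(\pi^\lambda)&\le C\lambda(\R^d)+\sum_j\lambda(C_j)\log\frac{|C_j|}{\lambda(C_j)}\\
&\le C\lambda(\R^d)+\sum_j\Big[\lambda(C_j)\log\frac1{q_j}+q_j|C_j|\Big].
\end{aligned}
\end{equation}

\emph{Case $\rho\not\ll\cL^d$.} Choose a compact set $K$ with $|K|=0<\rho(K)$, and let $M>0$. Take $\lambda=\rho$, with $q_j=e^M$ if $C_j$ meets $K$ and $q_j=e^{-\|z_j\|^2}$ otherwise. The total volume of the cubes meeting $K$ tends to zero. As $\rho\in\mathcal P_2$, \eqref{eq:grid} gives $\limsup_\eps F_{\eps,1}(\pi^\rho)\le C-M\rho(K)$. Since $M$ is arbitrary, $\min F_{\eps,1}\to-\infty$.

\emph{Case $\rho\ll\cL^d$.} Use the construction of Section~\ref{se:lead}. On the support of $\sigma_i$, condition (b) and the form of the Gaussian kernel give
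\[
\frac\delta\eps+\log\frac{t_ik_{i,\eps}}{f_i}+\frac d2\log(\pi\eps)\le\log u_i.
\]
By Lemma~\ref{le:push}, $F_{\eps,1}(\pi_{\rm lead})\le\sum_i\log u_i\int_{E_i}(1-\chi_\eps)\,d\rho$. Let $\pi_{\rm rem}:=\pi^\lambda$ with $\lambda=\chi_\eps\rho$. Taking $q_j=e^{-M-\|z_j\|^2}$ in \eqref{eq:grid}, we obtain
\[
F_{\eps,1}(\pi_{\rm rem})\le C\int(1+M+\|z\|^2)\chi_\eps\,d\rho+Ce^{-M}.
\]
Let $\mathfrak h(m):=-m\log m-(1-m)\log(1-m)$. Convexity of $t\log t$ implies
\[
F_{\eps,1}(\pi_{\rm lead}+\pi_{\rm rem})\le F_{\eps,1}(\pi_{\rm lead})+F_{\eps,1}(\pi_{\rm rem})+\mathfrak h\Big(\int\chi_\eps\,d\rho\Big).
\]
Letting $\eps\to0$ and using \eqref{eq:ui},
\[
\limsup_{\eps\to0}\min F_{\eps,1}\le\int(1-\chi)\log W^\eta\,d\rho+C\int(1+M+\|z\|^2)\chi\,d\rho+Ce^{-M}+\mathfrak h\Big(\int\chi\,d\rho\Big).
\]
Now take $\eta=2^{-n}\to0$. By \eqref{eq:chi} and the Borel--Cantelli lemma, $\chi\to0$ $\rho$-a.e., so the second and fourth terms tend to zero. By \eqref{eq:Weta}, the first integrand is at most $C+(\log f_\rho)^-\in L^1(\rho)$ and converges a.e.\ to $\log W$. Fatou's lemma bounds the limit superior of its integral by $\cF_1(\gamma)$. Finally, let $M\to\infty$.\qed

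\subsection{Proof of Theorems~\ref{th:rot}, \ref{th:eot} and~\ref{th:cost}}
The set $\Pi(\mu,\nu)$ is weakly compact. Applying Proposition~\ref{pr:lower} to the regularized optimizers along a subsequence that realizes the limit inferior, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\min F_{\eps,p}\ge\inf_{\gamma\text{ optimal}}\cF_p(\gamma).
\end{equation}
With Remark~\ref{rk:F}, this proves case (iv) and the last assertion of Theorem~\ref{th:rot}.

In all remaining cases, Proposition~\ref{pr:upper} applies to every optimal plan. For $p=1$ there is nothing to check. For $p>1$ we use Lemma~\ref{le:U}. Under (C), $\rho$ has bounded support. Under (Q), it inherits (T) from the marginals because
\[
\rho(\|z\|>2^k)\le\mu(\|x\|>2^{k-1})+\nu(\|y\|>2^{k-1}),
\]
and (T) is automatic for $p<2$ by Remark~\ref{rk:moment}. Hence $\min F_{\eps,p}$ converges to the infimum in \eqref{eq:liminf}. By Proposition~\ref{pr:lower}, every cluster point of the regularized optimizers attains this infimum. Together with Remark~\ref{rk:F}, this proves everything except the uniqueness in Theorem~\ref{th:cost}(iii).

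For that, let $\mu,\nu\ll\cL^d$. Then $\Sigma_x$ is finite for $\mu$-a.e.\ $x$, so an optimal plan is determined by $\theta_1$, which is affine in the plan. The function $\xi:=\sqrt{\det H}/f_\nu$ does not depend on the plan, and it is positive and finite a.e.\ for each optimal plan. By \eqref{eq:Wid},
\[
\cF_1(\gamma)=\int\sum_{y\in\Sigma_x}\theta_1\log(\theta_1\xi)\,d\mu(x),\qquad\cF_p(\gamma)=\fC\int\sum_{y\in\Sigma_x}\theta_1^{1+2\alpha}\xi^{2\alpha}\,d\mu(x),
\]
where terms with $\theta_1=0$ are omitted. Under the stated hypotheses these functionals are finite and strictly convex. The minimizer is therefore unique, and it is the only cluster point.\qed

\section{Omitted proofs}\label{se:omitted}
We first note a lower bound in terms of the radii. Let $\mu\in\mathcal P_2$, $p>1$ and $r=r_\eps^\mu(x)$. For every probability density $h$ with respect to $\mu$,
\begin{equation}\label{eq:pointlower}
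\int\big(\|x-x'\|^2h(x')+\eps h(x')^p\big)\,d\mu(x')\ge2^{-p}r^2.
\end{equation}
Indeed, if $h\mu$ gives mass at least $1/2$ to $\ball(x,r)^c$, the first term is at least $r^2/2$. Otherwise, Jensen's inequality and \eqref{eq:balance} bound the second term below by $\eps2^{-p}\mu(\ball(x,r))^{1-p}\ge2^{-p}r^2$. Together with Lemma~\ref{le:complete} for $\chi=1$, this gives, for the quadratic cost,
\begin{equation}\label{eq:twosided}
2^{-p}\int(r_\eps^\mu)^2d\mu\le\ROT_{\eps,p}(\mu,\mu)\le180\int(r_\eps^\mu)^2d\mu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(i) Let $m_k:=\mu_0(2^{k+1}<\|x\|\le2^{k+2})$. Since $\mu_0(\|x\|>2^{k+1})^s\le\sum_{j\ge k}m_j^s$, the failure of (T) implies $\sum_k2^{kd(1-s)}m_k^s=\infty$. Choose a cube of side $L_k=2^k/(2\sqrt d)$ inside $\{2^k<\|x\|<2^{k+1}\}$, and fix $k_0$ with $v_d(L_{k_0}/4)^d\ge1$. Split the indices $k\ge k_0$ with $m_k>0$ into finite groups $G_1,G_2,\dots$ such that
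\[
\sum_{k\in G_j}m_k^sL_k^{d(1-s)}\ge j.
\]
Choose $\eps_j\to0$ with $\eps_j\le L_k^2m_k^{p-1}$ for all $k\in G_j$. For $k\in G_j$, put $n_k:=\lceil(L_k^2m_k^{p-1}/\eps_j)^{1/D}\rceil$. Divide the $k$th cube into $n_k^d$ subcubes of side $\ell_k=L_k/n_k$. At the center of each, place an open ball of volume $m_k/n_k^d$; its radius is at most $\ell_k/4$. Let $\Omega$ be the union of all these balls and of a ball around the origin, inside $\ball(0,2^{k_0})$, that brings the volume to one. For $t\ge2^{k_0}$,
\[
\mu(\|x\|>t)\le\sum_{k:\,2^{k+1}>t}m_k\le\mu_0(\|x\|>t).
\]

Let $x\in\Omega$ lie in the $k$th cube, with $k\in G_j$. Then $\ball(x,\ell_k/4)$ stays in one subcube and has mass at most $m_k/n_k^d$. Since $\ell_k^2(m_k/n_k^d)^{p-1}\le\eps_j$, we get $r_{\eps_j}^\mu(x)\ge\ell_k/4$. Using $n_k\le2(L_k^2m_k^{p-1}/\eps_j)^{1/D}$ and $2-4/D=d(1-s)$,
\[
\int g_{\eps_j}^\mu\,d\mu\ge\eps_j^{-2/D}\sum_{k\in G_j}\frac{m_k\ell_k^2}{16}\ge\frac1{64}\sum_{k\in G_j}m_k^sL_k^{d(1-s)}\ge\frac j{64}.
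\]
Now apply \eqref{eq:twosided}.

(ii) Fix $R\ge4$ and $m_1=1/4$. We construct levels $j=1,2,\dots$, each a finite union of open intervals in $(0,R)$ of total length at most $m_j\leq 2^{-j-1}$. Given the earlier levels, divide $(0,R)$ into $n_j$ cells of length $\ell_j=R/n_j$. Take $n_j$ so large that at least half of the cells miss the earlier levels. Level $j$ consists of one concentric interval of length $m_j/n_j$ in each such cell. Set $m_{j+1}:=m_j/(2n_j)$, so that $\sum_{i>j}m_i\le m_j/n_j$. Let $\Omega$ be the union of all levels and of an open interval outside $[0,R]$ that brings the length to one.

For $x$ in level $j$, the ball $\ball(x,\ell_j/4)$ stays in one cell and has mass at most $2m_j/n_j$. With $\eps_j:=(\ell_j/4)^2(2m_j/n_j)^{p-1}\to0$, we therefore have $r_{\eps_j}^\mu\ge\ell_j/4$ on a set of mass at least $m_j/2$. Consequently,
\[
\int g_{\eps_j}^\mu\,d\mu\ge\tfrac12(R/8)^{2\alpha}\,m_j^s.
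\]
If $s<0$, this tends to infinity. If $s=0$, it exceeds $2^p\fC$ for large $R$. Again \eqref{eq:twosided} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:split}]
Let $V(\eps)$ be the regularized value minus $\OT(\mu,\nu)$, and $e(\eps):=\int\DD\,d\pi_\eps$. Using $\pi_\eps$ as a competitor for the parameter $t\eps$ gives
\[
V(t\eps)-tV(\eps)\le(1-t)\,e(\eps),\qquad t>0.
\]
The left-hand side is $-\frac d2\eps\,t\log t+o(\eps)$ for EOT, and $(t^{2/D}-t)A\eps^{2/D}+o(\eps^{2/D})$ for $p$-ROT. Divide by $(1-t)\eps$, respectively $(1-t)\eps^{2/D}$, and let $\eps\to0$. Then let $t\to1$ from either side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:criterion}]
The unique optimal plan $\gamma$ lives on the graph of $\nabla\varphi$. The map $x\mapsto x+\nabla\varphi(x)$ is $(1+\kappa)$-Lipschitz and sends $\mu$ to $\rho$. Hence $r_\eps^\rho(x+\nabla\varphi(x))\le(1+\kappa)r_\eps^\mu(x)$. By \eqref{eq:glimit} and generalized dominated convergence, (U) for $\mu$ implies (U) for $\rho$. Proposition~\ref{pr:upper} and \eqref{eq:liminf} then give \eqref{eq:rot}.

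Conversely, assume \eqref{eq:rot}, let $\eps_n\to0$, and let $\pi_n$ be the regularized optimizers. Then $\pi_n\to\gamma$ and $F_{\eps_n,p}(\pi_n)\to\cF_p(\gamma)<\infty$. Subtracting \eqref{eq:locallower} shows that, for every Borel set $A$,
\[
\limsup_nF_{\eps_n,p}(\pi_n|_{A^c\times\R^d})\le\fC\int_{A^c\times\R^d}W^{2\alpha}\,d\gamma.
\]
Since $\DD(x,\nabla\varphi(x'))\ge\kappa^{-1}\|x-x'\|^2$, inequality \eqref{eq:pointlower} yields
\[
\int_{A^c}g_{\eps_n}^\mu\,d\mu\le2^p\kappa\,F_{\eps_n,p}(\pi_n|_{A^c\times\R^d}).
\]
Taking $A=\emptyset$, Fatou's lemma shows that the pointwise limit \eqref{eq:glimit} of $g^\mu_{\eps_n}$ is $\mu$-integrable. By Egorov's theorem, the convergence is uniform on sets $A$ with $\mu(A^c)$ arbitrarily small. The last two displays then give convergence in $L^1(\mu)$.
\end{proof}

\end{document}
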